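# A short proof of the critical-window limit theorem for the Sherrington–Kirkpatrick free energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Liu, Shao and Xu proved that, near the critical temperature, the free energy of the Sherrington–Kirkpatrick model has the same Gaussian-to-Tracy–Widom crossover as the spherical model. We give a short proof of their theorem, for the same temperatures and the same class of disorder. We compute the second moment of the ratio of the Ising and spherical partition functions on a typical event. Small overlaps are handled by monotonicity, and all other overlaps by one test vector for a tridiagonal matrix.

## 1. Introduction

Let $W$ be an $N\times N$ GOE matrix: it is symmetric, with independent entries $W_{ij}\sim\mathcal N(0,1/N)$ for $i<j$ and $W_{ii}\sim\mathcal N(0,2/N)$. Write $\lambda_1(M)$ for the largest eigenvalue of a symmetric matrix $M$. Let $\nu$ be the uniform probability measure on the sphere $S_N=\{x\in\mathbb R^N:|x|^2=N\}$. With $H(x)=\frac12x^TWx$, the Ising and spherical partition functions are

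$$
Z=2^{-N}\sum_{\sigma\in\{\pm1\}^N}e^{\beta H(\sigma)},\qquad Z_{\rm sph}=\int_{S_N}e^{\beta H(x)}\,d\nu(x).
$$

Put

$$
\beta=\beta_N=1+b_NN^{-1/3}\sqrt{\log N},\qquad a_N=Nf(\beta_N)-\frac{\log N}{12},
$$

where $f(\beta)=\beta^2/4$ for $\beta\le1$ and $f(\beta)=\beta-\frac12\log\beta-\frac34$ for $\beta>1$. Let $G$ be a standard Gaussian, and let $TW_1$ be an independent variable with the GOE Tracy–Widom law. We consider two regimes, each with a scale $s_N$ and a limit $L$.

**(i)** $b_N=b\in\mathbb R$ is fixed. Here
$$s_N=\sqrt{(\log N)/6},\qquad L=G+\sqrt{3/2}\,\max(b,0)\,TW_1 .$$

**(ii)** $b_N\to\infty$ and $b_N=o(N^{1/12}/\sqrt{\log N})$. Here
$$s_N=\tfrac12N^{1/3}(\beta_N-1),\qquad L=TW_1 .$$

**Theorem 1.** *In both regimes,*
$$
\frac{\log Z-a_N}{s_N}\xrightarrow{d}L .
$$
*The same holds if $W$ is replaced by the symmetric matrix with entries $\xi_{ij}/\sqrt N$ for $i<j$ and $\sqrt2\,\xi_{ii}/\sqrt N$ on the diagonal, where the $\xi_{ij}$, $i\le j$, are independent, not necessarily identically distributed, and satisfy*
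$$
\mathbb E\xi_{ij}=0,\qquad \mathbb E\xi_{ij}^2=1,\qquad \mathbb E\xi_{ij}^3=0,\qquad \sup_N\frac1{N^2}\sum_{i\le j}\mathbb E\xi_{ij}^4<\infty .
$$

This is the main result of Cheng, Liu, Shao and Xu [5, Theorems 2.1 and 2.2], together with the case $b=0$ [5, Theorem 2.4].

### Previous work

For the spherical model, Baik and Lee [2] predicted the critical window. Landon [10] and Johnstone, Klochkov, Onatski and Pavlyshyn [9] proved the limit laws.

For the Ising model, Dey and Kang [6] proved a central limit theorem covering $b<0$. Du and Huang [7] treated $b=0$ by showing that $Z/Z_{\rm sph}\to1$ in $L^2$. They expected the extension to the whole window to need much more delicate random matrix input.

That extension was carried out in [5], which is the only proof of Theorem 1 that I know. Its comparison of $Z$ with $Z_{\rm sph}$ occupies Sections 4–7 of that paper. It treats the two signs of $b$ separately, and for $b>0$ it uses three ranges of overlaps. Its tools include:

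- the Prékopa–Leindler theorem;
- a contour integral and a saddle point analysis at three temperatures;
- two-sided density bounds for weighted chi-square sums;
- the Ledoux–Rider right-tail bound;
- exponential moments of the maximal error in the eigenvalue counting function, obtained from the determinantal structure of the GUE and theorems of Götze–Tikhomirov, Gustavsson and Forrester–Rains.

### What is new

The contribution of this note is a proof of the comparison that uses none of these tools and treats all cases at once. We keep the ratio $Z/Z_{\rm sph}$ and the overlap kernel of Du and Huang, and make two changes.

1. We restrict the second moment to the typical event that $\lambda_1(W)$ is not too large and $Z_{\rm sph}$ is not too small. The denominator can then be replaced by a constant. A pair of configurations with overlap $q$ tilts $W$ by a spike of size about $1+|q|$. Unless $q$ is small, this spike violates the restriction on $\lambda_1$, except with probability $e^{-cN|q|^3}$.
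2. The restricted kernel is an even Laplace transform in $q$, so it is nondecreasing in $|q|$. This is all the regularity needed for small overlaps.

Truncation is a standard device in second moment arguments. The link between cubic decay and the Baik–Ben Arous–Péché transition [1] appears as a heuristic in [7, §2.3]. We do not recover the unrestricted $L^2$ estimate of [5, Proposition 3.1], an intermediate step there that Theorem 1 does not need.

### Inputs

We start from the same spherical limit theorems as [5], and from the Tracy–Widom theorem. Neither concerns the Ising model.

**(S)** For the GOE, $(\log Z_{\rm sph}-a_N)/s_N\xrightarrow{d}L$ in regime (i) [9, Theorem 1.1] and in regime (ii) [10, Theorem 1.2].

**(TW)** $N^{2/3}(\lambda_1(W)-2)\xrightarrow{d}TW_1$ [13].

As observed in [5, Remark 2.1], the normalization printed in [10] for regime (ii) must be corrected by a factor of $2$. The appendix verifies the corrected statement and serves no other purpose.

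Beyond these we use Stirling's formula, Hoeffding's inequality and Gaussian concentration. The last says that a $K$-Lipschitz function $Q$ of a standard Gaussian vector satisfies

$$
\operatorname{Var}Q\le K^2,\qquad \mathbb P(Q\le\mathbb EQ-u)\le e^{-u^2/(2K^2)}\quad(u\ge0). \tag{1}
$$

## 2. A spike pushes out the top eigenvalue

We use the tridiagonal form of the GOE [14, 8]. Bloemendal and Virág [3] used its compatibility with a spike, and Ledoux and Rider [12] used test vectors in it to prove lower tail bounds.

**Lemma 2.** *If $0<t\le\frac12$ and $Nt^3\ge32$, then*
$$
\mathbb P\Big(\lambda_1\big(W+(1+t)e_1e_1^T\big)\le2+\frac{t^2}8\Big)\le e^{-Nt^3/200}.
$$

*Proof.* Rotate the coordinates $2,\dots,N$ so that the part of the first column of $W$ below the diagonal becomes a positive multiple of $e_2$. By orthogonal invariance, the lower right block keeps its law and remains independent of the first column. Iterating, we conjugate $W$ by an orthogonal matrix fixing $e_1$ and obtain a symmetric tridiagonal matrix $T$ with

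$$
T_{kk}=\sqrt{2/N}\,g_k,\qquad T_{k,k+1}=|h_k|/\sqrt N .
$$

Here the $g_k\in\mathbb R$ and $h_k\in\mathbb R^{N-k}$ are independent and standard Gaussian.

Let $\alpha=\sqrt{1-t}$ and $v_k=\sqrt t\,\alpha^{k-1}$ for $1\le k\le N$. Then $|v|\le1$ and $\max_kv_k^2=v_1^2=t$. Put

$$
Q=v^T\big(T+(1+t)e_1e_1^T\big)v=t+t^2+\sum_{k=1}^Nv_k^2T_{kk}+2\sum_{k=1}^{N-1}v_kv_{k+1}T_{k,k+1}.
$$

On the event in the lemma, $Q\le2+t^2/8$.

By (1), $\operatorname{Var}|h_k|\le1$. Hence $\mathbb ET_{k,k+1}\ge\sqrt{1-(k+1)/N}\ge1-2k/N$ for $1\le k<N$. Since $1-2k/N<0$ for $k\ge N$, we may extend the sum to infinity:

$$
\mathbb EQ\ge t+t^2+2t\sum_{k=1}^\infty\alpha^{2k-1}\Big(1-\frac{2k}N\Big)=t+t^2+2\alpha-\frac{4\alpha}{Nt}.
$$

Now $t+2\alpha=2-t^2/(1+\alpha)^2\ge2-t^2/2$, and $4/(Nt)\le t^2/8$. Therefore $\mathbb EQ\ge2+3t^2/8$.

As a function of all the $g_k$ and $h_k$, the variable $Q$ is $K$-Lipschitz with

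$$
K^2=\frac2N\sum_kv_k^4+\frac4N\sum_kv_k^2v_{k+1}^2\le\frac{6t}N .
$$

Applying (1) with $u=t^2/4$ gives $\mathbb P(Q\le2+t^2/8)\le e^{-Nt^3/192}$. $\square$

## 3. Comparing the cube with the sphere

**Proposition 3.** *Let $\beta=\beta_N$ and $r=r_N>0$ satisfy*
$$
|\beta-1|=o(r),\qquad \frac{Nr^3}{\log N}\to\infty,\qquad Nr^4\to0. \tag{2}
$$
*Suppose that the event*
$$
A=\Big\{\lambda_1(W)\le2+\frac{r^2}8,\quad \log Z_{\rm sph}\ge\frac{N\beta^2}4-\frac{Nr^3}{1000}\Big\}
$$
*has probability tending to $1$. Then $Z/Z_{\rm sph}\to1$ in probability.*

*Proof.* For $x\in S_N$ let $w(x)=\mathbf 1_Ae^{\beta H(x)}/Z_{\rm sph}$. The average of $w$ over the sphere is $\mathbf 1_A$. Its average over the cube is $Y=\mathbf 1_AZ/Z_{\rm sph}$.

Both $A$ and $Z_{\rm sph}$ depend only on the spectrum of $W$, so the law of the random function $w$ is invariant under orthogonal maps. In particular, $\mathbb Ew(x)$ does not depend on $x$, and $\mathbb EY=\mathbb P(A)\to1$. It therefore suffices to prove

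$$
\mathbb EY^2\le1+o(1), \tag{3}
$$

since then $\mathbb E(Y-1)^2\to0$.

By the same invariance, $\mathbb E[w(x)w(y)]$ is a function $J(q)$ of the overlap $q=x\cdot y/N$. Taking $x,y=\sqrt{N(1+q)/2}\,e_1\pm\sqrt{N(1-q)/2}\,e_2$ gives

$$
J(q)=\mathbb E\left[\frac{\mathbf 1_A}{Z_{\rm sph}^2}\exp\Big(\frac{N\beta}2\big[(1+q)W_{11}+(1-q)W_{22}\big]\Big)\right]. \tag{4}
$$

The integrand is convex in $q$, and exchanging $e_1$ with $e_2$ shows that $J$ is even. Hence $J$ is nondecreasing in $|q|$.

The overlap of two independent uniform points has mass function $p$ on the cube and density $\rho$ on the sphere, where

$$
p(q)=2^{-N}\binom N{N(1+q)/2},\qquad \rho(u)=\frac{\Gamma(N/2)}{\sqrt\pi\,\Gamma((N-1)/2)}(1-u^2)^{(N-3)/2}.
$$

Here and in all sums below, $q\in\{-1,-1+\frac2N,\dots,1\}$. Averaging $\mathbb E[w(x)w(y)]$ over the cube and over the sphere gives

$$
\mathbb EY^2=\sum_qp(q)J(q),\qquad \int_{-1}^1\rho(u)J(u)\,du=\mathbb P(A)\le1. \tag{5}
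$$

**Small overlaps: $|q|\le2r$.** Since $Nr^4\to0$, Stirling's formula gives, uniformly for $|q|,|u|\le3r$,

$$
p(q)=(1+o(1))\,\frac2N\sqrt{\frac N{2\pi}}\,e^{-Nq^2/2},\qquad \rho(u)=(1+o(1))\sqrt{\frac N{2\pi}}\,e^{-Nu^2/2}.
$$

Let $I_q=[q,q+\frac2N)$ for $q\ge0$ and $I_q=(q-\frac2N,q]$ for $q<0$. These intervals are disjoint. For $|q|\le2r$ and $u\in I_q$ we have $J(q)\le J(u)$ and $N|u^2-q^2|=O(r)$. Thus $p(q)J(q)\le(1+o(1))\int_{I_q}\rho J$, uniformly in $q$. Summing and using (5),

$$
\sum_{|q|\le2r}p(q)J(q)\le1+o(1). \tag{6}
$$

**Large overlaps: $|q|>2r$.** By symmetry, let $q=2t$ with $r<t\le\frac12$. Put $\theta_1=\beta(1+q)$ and $\theta_2=\beta(1-q)$.

The weight $e^{N\theta_iW_{ii}/2}$ has mean $e^{N\theta_i^2/4}$, and tilting by it shifts $W_{ii}$ by $\theta_i$. Also $\theta_1^2+\theta_2^2=2\beta^2(1+q^2)$. In (4), use the second condition in $A$ to bound the denominator, and keep the first condition. This gives

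$$
J(q)\le\exp\Big(\frac{Nr^3}{500}+\frac{N\beta^2q^2}2\Big)\;\mathbb P\Big(\lambda_1\big(W+\theta_1e_1e_1^T+\theta_2e_2e_2^T\big)\le2+\frac{r^2}8\Big).
$$

For large $N$, (2) gives $\theta_1\ge1+2t-2|\beta-1|\ge1+t$ and $Nt^3\ge32$. Moreover $\theta_2\ge0$ and $r<t$. Adding a positive semidefinite matrix cannot decrease $\lambda_1$, so Lemma 2 bounds the probability by $e^{-Nt^3/200}$.

Hoeffding's inequality gives $p(q)\le e^{-Nq^2/2}$. Since $|\beta^2-1|=o(r)$ and $r<t$, we obtain, for large $N$ and uniformly in $q$,

$$
p(q)J(q)\le\exp\Big(\frac{Nr^3}{500}+2N(\beta^2-1)t^2-\frac{Nt^3}{200}\Big)\le e^{-Nr^3/500}.
$$

There are at most $N+1$ such terms, so their sum tends to $0$ by (2). Together with (6), this proves (3). $\square$

## 4. Proof of Theorem 1

**Gaussian disorder.** Let $\delta=\max(|\beta-1|,\,N^{-1/3}\log N)$. In both regimes $\delta=o(N^{-1/4})$. Set $r=(\delta N^{-1/4})^{1/2}$. Then $\delta=o(r)$ and $r=o(N^{-1/4})$, so (2) holds.

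Taylor's formula gives $f(\beta)=\beta^2/4+O(\delta^3)$. Both $\log N$ and $s_N$ are at most $N^{1/3}\delta\le N\delta^3$. Hence (S) and (TW) give

$$
\log Z_{\rm sph}=\frac{N\beta^2}4+O_{\mathbb P}(N\delta^3),\qquad \lambda_1(W)=2+O_{\mathbb P}(\delta^2).
$$

Since $\delta=o(r)$, it follows that $\mathbb P(A)\to1$. Proposition 3 yields $\log Z-\log Z_{\rm sph}\to0$ in probability, and (S) gives the claimed limit.

**General disorder.** We use Lindeberg's replacement method, as in [4, 5]. Fix a smooth compactly supported function $\varphi$. Regard

$$
\Phi=\varphi\big((\log Z-a_N)/s_N\big)
$$

as a function of $\xi=(\xi_{ij})_{i\le j}$. The GOE corresponds to an array $\gamma$ of independent standard Gaussians, which we take independent of $\xi$.

The exponent $\beta H(\sigma)$ is affine in $\xi_{ij}$, with slope at most $\beta/\sqrt N$ in absolute value. The $k$-th derivative of $\log Z$ in $\xi_{ij}$ is the $k$-th cumulant of this slope under the Gibbs measure. It is therefore bounded by $C_kN^{-k/2}$. Once $s_N\ge1$, the chain rule gives

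$$
\|\partial_{ij}^4\Phi\|_\infty\le\frac{C_\varphi}{s_NN^2}.
$$

Replace the $\xi_{ij}$ by the $\gamma_{ij}$ one at a time. At each step, expand $\Phi$ to third order about $0$ in the coordinate being replaced. By independence and moment matching, the two Taylor polynomials have the same expectation. Summing the remainders,

$$
|\mathbb E\Phi(\xi)-\mathbb E\Phi(\gamma)|\le\frac{C_\varphi}{s_NN^2}\sum_{i\le j}\big(\mathbb E\xi_{ij}^4+3\big)=O(1/s_N).
$$

In both regimes $s_N\to\infty$, so the limit law is the same as for the GOE. $\square$

## Appendix. The constant in the spherical limit (ii)

To confirm the normalization of (S) in regime (ii), we derive it from (S) in regime (i) and (TW). Let $\lambda_1>\dots>\lambda_N$ be the eigenvalues of $W$, and put $\mu_i=\lambda_1-\lambda_i$. We use the edge estimates

$$
\frac1N\sum_{i\ge2}\mu_i^{-1}=1+O_{\mathbb P}(N^{-1/3}),\qquad \sum_{i\ge2}\mu_i^{-2}=O_{\mathbb P}(N^{4/3}),\qquad \mu_3=O_{\mathbb P}(N^{-2/3}). \tag{7}
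$$

They are recorded in [10, §2.2 and Lemma 3.3 of the arXiv version] and rest on [11].

In an eigenbasis, $H(x)=\frac N2\lambda_1-\frac12\sum_{i\ge2}\mu_ix_i^2$. Under $\nu$, the vector $(x_2,\dots,x_N)$ has density proportional to $(N-\sum_{i\ge2}x_i^2)^{-1/2}$ on the ball of radius $\sqrt N$. Substituting $x_i=g_i/\sqrt{\beta\mu_i}$ gives, for $\beta>1$,

$$
\log Z_{\rm sph}(\beta)-Nf(\beta)=C_N(W)+\frac{N\beta}2(\lambda_1-2)+\log\big(\beta\psi(\beta)\big). \tag{8}
$$

Here $C_N(W)$ does not depend on $\beta$, and

$$
\psi(\beta)=\mathbb E_g\big[(\beta-U)^{-1/2}\mathbf 1_{U<\beta}\big],\qquad U=\frac1N\sum_{i\ge2}\frac{g_i^2}{\mu_i},
$$

where $\mathbb E_g$ averages over independent standard Gaussians $g_i$ with $W$ fixed.

Suppose that $\beta\to1$ and $m=N^{1/3}(\beta-1)\to\infty$. By (7) and Chebyshev's inequality, $\mathbb P_g(|U-1|<\beta-1)\to1$ in probability. Therefore

$$
\psi(\beta)\ge(1-o_{\mathbb P}(1))\,N^{1/6}(2m)^{-1/2}.
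$$

For an upper bound, the convolution formula shows that $c_2g_2^2+c_3g_3^2$ has density at most $1/(2\sqrt{c_2c_3})$ when $c_2,c_3>0$. So $U$ has density at most $N\mu_3/2$. Splitting the expectation at $\beta-U=N^{-1/3}$ gives

$$
\psi(\beta)\le N^{1/6}+N^{5/6}\mu_3=O_{\mathbb P}(N^{1/6}).
$$

Hence $\log(\beta\psi(\beta))=\frac16\log N+O_{\mathbb P}(\log m)$.

Now let $\beta_N$ be in regime (ii), and let $\beta'=1+N^{-1/3}\sqrt{\log N}$. The corresponding values of $m$ are $2s_N$ and $\sqrt{\log N}=o(s_N)$. Subtracting (8) at $\beta'$ from (8) at $\beta_N$,

$$
\log Z_{\rm sph}(\beta_N)-a_N=\Big[\log Z_{\rm sph}(\beta')-Nf(\beta')+\frac{\log N}{12}\Big]+\Big(1-\frac1{b_N}\Big)s_NN^{2/3}(\lambda_1-2)+O_{\mathbb P}(\log s_N).
$$

By (S) in regime (i), the bracket is $O_{\mathbb P}(\sqrt{\log N})=o_{\mathbb P}(s_N)$. Dividing by $s_N$ and applying (TW) proves (S) in regime (ii). $\square$
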